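\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,enumerate,lmodern,microtype}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Str}{\mathcal{S}_\partial}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}

\title[Finiteness of mapping class groups by doubling]{Mapping class groups of simply connected manifolds are of finite type, by doubling}
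\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kupers' finiteness theorem for mapping class groups of simply connected manifolds with boundary. It applies the Sullivan--Wilkerson theorem to the double of the manifold, and needs no hypothesis on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A group is of \emph{finite type}, or of \emph{type $F_\infty$}, when it is the fundamental group of an aspherical CW-complex all of whose skeleta are finite.
\end{definition}

Given a compact topological manifold $M$, we write $\Homeo_\partial(M)$ for the group of its homeomorphisms that are the identity near $\partial M$, with the compact-open topology. Kupers proved that the mapping class group $\pi_0\,\Homeo_\partial(M)$ is of finite type if $\dim M \geq 5$ and $M$ and all components of $\partial M$ are $1$-connected \cite[Theorem A]{Kupers}. We give a simpler proof, which yields a stronger statement.

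\begin{atheorem}\label{athm:main}
Let $M$ be a $1$-connected compact topological manifold of dimension $\geq 5$, with arbitrary boundary. Then the homomorphism
\[\pi_0\,\Homeo_\partial(M) \lra \GL(H_*(M;\Q))\]
has virtually polycyclic kernel and arithmetic image. In particular, $\pi_0\,\Homeo_\partial(M)$ is of finite type.
\end{atheorem}

Surgery theory reduces this to a statement about homotopy automorphisms of $M$ that fix the boundary. We reach these through the double $M \cup_{\partial M} M$. Given a self-map of the double, restrict it to each half and fold the result back onto $M$. This produces two self-maps $f_1$ and $f_2$ of $M$ \emph{which agree on $\partial M$}. If both are homotopy equivalences, then $f_2^{-1}f_1$ can be deformed to fix $\partial M$. If moreover $f_2$ is the identity on homology, then $f_2^{-1}f_1$ acts on homology as $f_1$ does. All these requirements can be read off from homology, so the theorem of Sullivan and Wilkerson on \emph{absolute} homotopy automorphisms applies.

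\begin{remark}\label{rem:main}\quad
\begin{enumerate}[(i)]
\item The closed case is due to Sullivan \cite[Theorem 13.3]{Sullivan}. The plan of combining pseudoisotopy theory, surgery theory and arithmetic groups is his, and we follow it as \cite{Kupers} does. Doubling is an old device, but we have not seen the use made of it in Proposition \ref{prop:image}, which is the new step.
\item The proof in \cite{Kupers} rests on the work of Espic and Saleh on minimal relative dg-Lie models \cite{EspicSaleh,Saleh}. It adds an arithmeticity criterion for extensions, a proof that the action on relative cohomology is algebraic, and an induction over boundary components through spaces of embeddings. None of these is used here. The results we quote are classical ones on which that proof depends as well.
\item Boundary components that are not $1$-connected are allowed in \cite[Section 4.3]{Kupers} provided that $\dim M \geq 7$ and $\pi_2(M)$ is finite. Theorem \ref{athm:main} removes both provisos.
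\item The longer route gives finer information than ours. For a pair of $1$-connected finite complexes, it shows that the group of relative homotopy automorphisms itself maps with finite kernel onto an arithmetic group \cite[Proposition 3.4]{Kupers}; see \cite{BerglundStoll} for an application. We do not recover this, nor the resulting refinement for manifolds with $1$-connected boundary in \cite[Section 4.2]{Kupers}.
\end{enumerate}
\end{remark}

\subsection{Open questions}
In \cite[Section 1.1]{Kupers} it is asked whether the mapping class group is arithmetic up to finite index and finite kernel, and whether it is of finite type whenever $\pi_1(M)$ is finite, regardless of the boundary. Theorem \ref{athm:main} answers the second question when $\pi_1(M)$ is trivial. We do not address its remaining cases, or the first question.

\section{Arithmetic groups}

Algebraic groups and their morphisms are defined over $\Q$, and vector spaces are finite-dimensional over $\Q$. If $G \subseteq \GL_V$ is an algebraic subgroup, a subgroup of $G(\Q)$ is \emph{arithmetic in $G$} if it is commensurable with the stabiliser in $G(\Q)$ of a lattice in $V$. We call a subgroup of $\GL(V)$ \emph{arithmetic} if it is arithmetic in some such $G$. This property passes to subgroups of finite index.

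\begin{lemma}\label{lem:arith}
Let $\Gamma \subseteq \GL(V)$ be arithmetic, $P \subseteq \GL_V$ an algebraic subgroup, and $\varphi \colon P \to \GL_W$ a morphism. Then $\varphi(\Gamma \cap P(\Q)) \subseteq \GL(W)$ is arithmetic.
\end{lemma}

\begin{proof}
If $\Gamma$ is arithmetic in $G$, then $\Gamma \cap P(\Q)$ is arithmetic in $G \cap P$ by definition. Surjective morphisms, such as $G \cap P \to \varphi(G \cap P)$, take arithmetic subgroups to arithmetic subgroups \cite[Theorem 6]{Borel}.
\end{proof}

We also use two standard facts. Virtually polycyclic groups include finite groups and finitely generated nilpotent groups, and are closed under subgroups, quotients and extensions \cite[Chapter 1]{Segal}. Groups of finite type include virtually polycyclic groups and arithmetic groups, and are closed under extensions; see \cite{BorelSerre} and \cite[2.5, 2.7, 2.8]{DDK}.

\section{Homotopy automorphisms}

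We call a space \emph{finite} if it has the homotopy type of a finite CW-complex, and write $\E(Y)$ for the group of homotopy classes of self-equivalences of $Y$.

\subsection{The absolute case}
Our only input from rational homotopy theory is the following theorem \cite[Theorems 6.1 and 10.3]{Sullivan}, \cite[Theorem B]{Wilkerson}. A recent account is in \cite{BerglundZeman}.

\begin{theorem}[Sullivan, Wilkerson]\label{thm:sw}
For a $1$-connected finite space $Y$ there is a linear algebraic group $G$ with $G(\Q) = \E(Y_\Q)$ such that
\begin{enumerate}[(1)]
\item the homomorphism $\E(Y) \to G(\Q)$ has finite kernel, and its image is arithmetic in $G$;
\item the action on $H_*(Y;\Q)$ is given by a morphism $G \to \GL_{H_*(Y;\Q)}$ with unipotent kernel.
\end{enumerate}
\end{theorem}

An arithmetic subgroup of a unipotent group is finitely generated and nilpotent. Together with Lemma \ref{lem:arith}, this gives the form in which we use the theorem.

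\begin{corollary}\label{cor:sw}
For a $1$-connected finite space $Y$, the homomorphism $\E(Y) \to \GL(H_*(Y;\Q))$ has virtually polycyclic kernel and arithmetic image.
\end{corollary}

\subsection{The relative case}\label{sec:relative}
Let $A \subseteq X$ be a closed cofibration of finite spaces, with $X$ $1$-connected. We assume nothing else about $A$. Let $\E_A(X)$ be the set of self-equivalences of $X$ that are the identity on $A$, modulo homotopy relative to $A$. It is a group under composition \cite[Proposition 0.19]{HatcherAT}. Throughout this subsection we put $V \coloneqq H_*(X;\Q)$.

The following argument is standard; compare \cite[Section 3.2]{Kupers}.

\begin{lemma}\label{lem:kernel}
The kernel of $\E_A(X) \to \GL(V)$ is virtually polycyclic.
\end{lemma}

\begin{proof}
The restriction fibration $\Map(X,X) \to \Map(A,X)$ gives an exact sequence of groups
\[\pi_1(\Map(A,X),\mathrm{inc}) \lra \E_A(X) \lra \E(X).\]
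By Corollary \ref{cor:sw}, it is enough to show that $\pi_1\,\Map(K,X)$ is polycyclic at every basepoint, for every finite complex $K$. If $K = K' \cup e^n$, the non-empty fibres of $\Map(K,X) \to \Map(K',X)$ are equivalent to $\Omega^n X$. Their fundamental group $\pi_{n+1}(X)$ is finitely generated abelian by Serre's theorem, so the claim follows by induction on the number of cells.
\end{proof}

Let $D \coloneqq X \cup_A X$ be the double, $i_1,i_2 \colon X \to D$ the inclusions of its halves, and $r \colon D \to X$ the fold map, so that $ri_1 = ri_2 = \id$. If $f \colon X \to X$ is the identity on $A$, we define $\hat f \colon D \to D$ by
\[\hat f i_1 = i_1 f, \qquad \hat f i_2 = i_2.\]
This gives a homomorphism $\E_A(X) \to \E(D)$.

\begin{definition}
For a class $c \in H^*(X;\Q)$, not necessarily homogeneous, we set
\[\E_A(X)_c \coloneqq \{f \in \E_A(X) \mid \hat f^* r^* c = r^* c \text{ in } H^*(D;\Q)\}.\]
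\end{definition}

\begin{proposition}\label{prop:image}
The image $J$ of $\E_A(X)_c \to \GL(V)$ is arithmetic.
\end{proposition}

\begin{proof}
If $A$ is empty, then $\E_A(X)_c$ is the stabiliser of $c$ in $\E(X)$, and Corollary \ref{cor:sw} and Lemma \ref{lem:arith} apply directly. So suppose that $A$ is not empty.

\smallskip\noindent\emph{Step 1: making the double $1$-connected.}
The space $D$ is connected and finite. By van Kampen's theorem, $\pi_1(D)$ is free of rank $|\pi_0(A)|-1$. Attach $2$-cells along a basis to obtain a $1$-connected finite space $Y \supseteq D$. (If $A$ is connected then $Y=D$.) Since $H_2(Y,D;\Z) \to H_1(D;\Z)$ is an isomorphism, so is $H_n(D;\Z) \to H_n(Y;\Z)$ for all $n \neq 1$. In particular, $H^*(Y;\Q) \to H^*(D;\Q)$ is injective.

Every map from $D$ to a $1$-connected space extends over $Y$. We choose an extension of the fold map and still call it $r \colon Y \to X$. We also regard $i_1$ and $i_2$ as maps to $Y$.

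\smallskip\noindent\emph{Step 2: an arithmetic group containing $J$.}
For $j=1,2$, the map $i_j$ identifies $V$ with a subspace $V_j \subseteq H_*(Y;\Q)$, and the inverse identification is given by $r_*$. Let $P$ be the algebraic group of linear automorphisms of $H_*(Y;\Q)$ which
\begin{enumerate}[(a)]
\item map $V_1$ onto itself,
\item fix $V_2$ pointwise, and
\item fix $r^*c$ under the dual action.
\end{enumerate}
Restriction to $V_1$ is a morphism $P \to \GL_V$. Put $\Lambda \coloneqq \{g \in \E(Y) \mid g_* \in P(\Q)\}$. By Corollary \ref{cor:sw} and Lemma \ref{lem:arith}, the homomorphism
\[\rho \colon \Lambda \lra \GL(V), \qquad \rho(g) = (rgi_1)_*,\]
has arithmetic image.

Given $f \in \E_A(X)_c$, extend $\hat f$ to a map $g \colon Y \to Y$. By Step 1 it is an isomorphism on integral homology, hence a homotopy equivalence. It satisfies (a) and (b) by the definition of $\hat f$, and (c) because this can be checked on $D$. As $\rho(g) = f_*$, we conclude that $J \subseteq \rho(\Lambda)$.

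It remains to find a subgroup $\Lambda_0 \subseteq \Lambda$ of finite index with $\rho(\Lambda_0) \subseteq J$.

\smallskip\noindent\emph{Step 3: the choice of $\Lambda_0$.}
Let $m$ be the order of the torsion subgroup of $H \coloneqq H_*(X;\Z)$. Since $mH$ is torsion-free, an endomorphism of $H$ that induces the identity on both $H \otimes \Q$ and $H/mH$ is the identity. Let $\Lambda_0$ be the kernel of the action of $\Lambda$ on the finite group $H_*(Y;\Z) \otimes \Z/m$.

For $g \in \Lambda_0$ and $j = 1,2$, consider the self-maps $f_j \coloneqq rgi_j$ and $f_j' \coloneqq rg^{-1}i_j$ of $X$. Both induce the identity on $H/mH$. They induce mutually inverse maps on $V$, because $g_*$ preserves $V_j$. They therefore induce mutually inverse maps on $H$, so $f_j$ is a homotopy equivalence by Whitehead's theorem.

\smallskip\noindent\emph{Step 4: folding.}
Keep $g \in \Lambda_0$, and let $v$ be a homotopy inverse of $f_2$. By (b), $v$ is the identity on rational homology and cohomology. The map $vrg|_D \colon D \to X$ restricts on the second half to $vf_2 \simeq \id$. Since $i_2 \colon X \to D$ is a cofibration, there is thus a map
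\[\psi \colon D \lra X \qquad \text{with} \qquad \psi \simeq vrg|_D \quad\text{and}\quad \psi i_2 = \id.\]
Put $f \coloneqq \psi i_1$. It is the identity on $A$, because $i_1$ and $i_2$ agree there. It is homotopic to $vf_1$, so it is a homotopy equivalence, and it acts on $V$ by $(f_1)_* = \rho(g)$. Finally, $r\hat f = \psi$, as one sees on each half, so (c) gives
\[\hat f^* r^* c = \psi^* c = (g^* r^* v^* c)|_D = (g^*r^*c)|_D = (r^* c)|_D.\]
Hence $f \in \E_A(X)_c$ and $\rho(g) = f_* \in J$.
\end{proof}

\section{Homeomorphisms}

From now on $M$ is as in Theorem \ref{athm:main}, and $I = [0,1]$. Compact manifolds are finite spaces \cite{West} and their boundaries have collars \cite{Brown}. So Section \ref{sec:relative} applies to $(X,A) = (M,\partial M)$, and we write $\E_\partial(M)$ for $\E_{\partial M}(M)$.

We need not distinguish between homeomorphisms that fix $\partial M$ pointwise and those that fix a neighbourhood of it. Indeed, extending by the identity over an external collar of length $t \in I$, and identifying the enlarged manifold with $M$ continuously in $t$, shows that the two groups are homotopy equivalent.

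\subsection{Pseudoisotopy and surgery}
We first state the classical results that we use. Neither theorem below places a condition on the fundamental groups of the boundary.

The first is Cerf's theorem \cite{Cerf}. See \cite[p.\,11]{HatcherWagoner} for manifolds with boundary and \cite[p.\,7]{HatcherConcordance} for the topological category.

\begin{theorem}\label{thm:cerf}
If a homeomorphism of $M \times I$ is the identity on $M \times \{0\} \cup \partial M \times I$, then its restriction to $M \times \{1\}$ is isotopic to the identity relative to $\partial M$.
\end{theorem}

For a compact manifold $N$, the \emph{structure set} $\Str(N)$ consists of the homotopy equivalences $h \colon W \to N$ from compact manifolds that restrict to homeomorphisms $\partial W \to \partial N$. Here $h$ and $h'$ are identified if $h'\alpha \simeq h$ relative to $\partial W$ for some homeomorphism $\alpha \colon W \to W'$. The \emph{normal invariant} is a map
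\[\eta \colon \Str(N) \lra [N/\partial N, G/\Top],\]
where $N/\varnothing = N_+$. It vanishes on homeomorphisms and is compatible with gluing. For closed $N$, the stable bundle underlying $\eta(h)$ is $(h^{-1})^*\nu_W - \nu_N$, with $\nu$ the stable normal bundle. Stacking makes $\Str(M \times I)$ a group, on which $\eta$ is a homomorphism to $[\Sigma(M/\partial M),G/\Top]$. References for this and the next theorem are \cite[Chapter 10]{Wall}, \cite[Essay V, Appendix B]{KS} and \cite{Nicas}.

\begin{theorem}\label{thm:surgery}
If $N$ is $1$-connected of dimension $n \geq 5$, then $\eta$ is injective.
\end{theorem}

This is the surgery exact sequence relative to the boundary, together with the fact that $L_{n+1}(\Z)$ acts trivially on topological structure sets.

Finally, $G/\Top$ is a $1$-connected infinite loop space with finitely generated homotopy groups, and the map $G/\Top \to \prod_{i \geq 1} K(\Q,4i)$ given by the Pontryagin classes is a rationalisation \cite[Essay V]{KS}. Consequently, for a finite space $K$:
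\begin{equation}\label{eqn:gtop}
\begin{gathered}
[K,G/\Top] \text{ is a finitely generated abelian group, and only finitely}\\
\text{many of its elements have trivial rational Pontryagin classes.}
\end{gathered}
\end{equation}
For the second assertion, see \cite[Corollary II.5.4]{HMR}.

\subsection{Comparison with homotopy automorphisms}
Let $p \in H^*(M;\Q)$ be the total Pontryagin class of $M$, and let
\[\upsilon \colon \pi_0\,\Homeo_\partial(M) \lra \E_\partial(M)\]
be the forgetful homomorphism.

\begin{lemma}\label{lem:ker-upsilon}
The kernel of $\upsilon$ is finitely generated abelian.
\end{lemma}

\begin{proof}
By the $h$-cobordism theorem \cite[Essay III, \S 3]{KS}, each element of $\Str(M \times I)$ is represented by a self-map $h$ of $M \times I$ that is the identity on $M \times \{0\} \cup \partial M \times I$. Its restriction to $M \times \{1\}$ is a homeomorphism of $M$. Two such representatives differ by a homeomorphism as in Theorem \ref{thm:cerf}, so the isotopy class of this restriction is well defined. Stacking corresponds to composition, and we obtain a homomorphism
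\[\Str(M \times I) \lra \pi_0\,\Homeo_\partial(M).\]
Its image contains $\ker(\upsilon)$: if $F_t$ is a homotopy relative to $\partial M$ from the identity to a homeomorphism, take $h(x,t) = (F_t(x),t)$. Its source is finitely generated abelian by Theorem \ref{thm:surgery} and \eqref{eqn:gtop}.
\end{proof}

\begin{lemma}\label{lem:im-upsilon}
The image of $\upsilon$ is a subgroup of finite index in $\E_\partial(M)_p$.
\end{lemma}

\begin{proof}
The double $D$ is a closed manifold. A collar identifies it with $\partial(M \times I)$ in such a way that $r$ is homotopic to the projection to $M$. Its total Pontryagin class is therefore $r^*p$. If $f$ is a homeomorphism then so is $\hat f$, which then fixes this class. Thus $\operatorname{im}(\upsilon) \subseteq \E_\partial(M)_p$.

By the definition of the structure set, two elements of $\E_\partial(M)$ give the same element of $\Str(M)$ exactly when they lie in the same left coset of $\operatorname{im}(\upsilon)$. Let $q \colon D \to D/i_2(M) = M/\partial M$ be the collapse map, and consider
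\[\E_\partial(M)/\operatorname{im}(\upsilon) \lra \Str(M) \overset{\eta}\lra [M/\partial M,G/\Top] \overset{q^*}\lra [D,G/\Top].\]
We have just seen that the first map is injective, and $\eta$ is injective by Theorem \ref{thm:surgery}. So is $q^*$, because $r$ splits the long exact sequence of the pair $(D,i_2(M))$ in the cohomology theory represented by $G/\Top$.

By compatibility with gluing, the composite sends $f$ to $\eta(\hat f)$, whose underlying stable bundle is $(\hat f^{-1})^*\nu_D - \nu_D$. If $f \in \E_\partial(M)_p$, then $\hat f$ fixes the total Pontryagin class of $D$, so this bundle has trivial rational Pontryagin classes. By \eqref{eqn:gtop}, the set $\E_\partial(M)_p/\operatorname{im}(\upsilon)$ therefore injects into a finite set.
\end{proof}

\subsection{The proof of Theorem \ref{athm:main}}
By Lemma \ref{lem:im-upsilon}, the action on homology factors as
\[\pi_0\,\Homeo_\partial(M) \overset{\upsilon}\lra \E_\partial(M)_p \lra \GL(H_*(M;\Q)).\]
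Both homomorphisms have virtually polycyclic kernel, by Lemmas \ref{lem:ker-upsilon} and \ref{lem:kernel}, hence so does their composite. The first has image of finite index by Lemma \ref{lem:im-upsilon}, and the second has arithmetic image by Proposition \ref{prop:image}, so the image of the composite is arithmetic. Thus $\pi_0\,\Homeo_\partial(M)$ is an extension of two groups of finite type, and is of finite type itself. \qed

\begin{thebibliography}{HMR75}

\bibitem[BS25]{BerglundStoll}
A.~Berglund and R.~Stoll, \emph{Equivariant algebraic models for relative self-equivalences and block diffeomorphisms}, 2025, arXiv:2501.01865.

\bibitem[BZ25]{BerglundZeman}
A.~Berglund and T.~Zeman, \emph{Algebraic models for classifying spaces of fibrations}, Geom. Topol. \textbf{29} (2025), 3567--3634.

\bibitem[Bor66]{Borel}
A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966), 78--89.

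\bibitem[BS73]{BorelSerre}
A.~Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[Bro62]{Brown}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem[Cer70]{Cerf}
J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem[DDK81]{DDK}
E.~Dror, W.~G. Dwyer, and D.~M. Kan, \emph{Self-homotopy equivalences of virtually nilpotent spaces}, Comment. Math. Helv. \textbf{56} (1981), 599--614.

\bibitem[ES20]{EspicSaleh}
H.~Espic and B.~Saleh, \emph{On the group of homotopy classes of relative homotopy automorphisms}, 2020, arXiv:2002.12083.

\bibitem[Hat78]{HatcherConcordance}
A.~E. Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math., vol.~32, Part 1, Amer. Math. Soc., 1978, pp.~3--21.

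\bibitem[Hat02]{HatcherAT}
A.~E. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HW73]{HatcherWagoner}
A.~E. Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6}, 1973.

\bibitem[HMR75]{HMR}
P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Mathematics Studies, vol.~15, 1975.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies, vol.~88, Princeton University Press, 1977.

\bibitem[Kup22]{Kupers}
A.~Kupers, \emph{Mapping class groups of manifolds with boundary are of finite type}, 2022, arXiv:2204.01945.

\bibitem[Nic82]{Nicas}
A.~J. Nicas, \emph{Induction theorems for groups of homotopy manifold structures}, Mem. Amer. Math. Soc. \textbf{39} (1982), no.~267.

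\bibitem[Sal23]{Saleh}
B.~Saleh, \emph{Algebraic groups of homotopy classes of automorphisms and operadic Koszul duality}, 2023, arXiv:2305.02076.

\bibitem[Seg83]{Segal}
D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics, vol.~82, Cambridge University Press, 1983.

\bibitem[Sul77]{Sullivan}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[Wal99]{Wall}
C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second ed., Mathematical Surveys and Monographs, vol.~69, Amer. Math. Soc., 1999.

\bibitem[Wes77]{West}
J.~E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. (2) \textbf{106} (1977), 1--18.

\bibitem[Wil76]{Wilkerson}
C.~W. Wilkerson, \emph{Applications of minimal simplicial groups}, Topology \textbf{15} (1976), 111--130; errata, ibid. \textbf{19} (1980), 99.

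\end{thebibliography}

\end{document}
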